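\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[NLS with $t$-periodic Dirichlet data]{NLS on the Half-Line with $t$-Periodic Dirichlet Data: Convergence and Non-Convergence of the Neumann Value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lenells and Fokas asked whether $t$-periodic Dirichlet data for the nonlinear Schr\"odinger equation on the half-line produce asymptotically periodic Neumann values. For a sine-wave they verified this to third order in the amplitude. We study the question for the exact solution. For either sign of the nonlinearity and for a class of small data which includes every real profile of mean zero, we prove that the Neumann value converges to a periodic function at the rate $t^{-3/2}$. For the sine-wave this rate is sharp, although the terms of the perturbative expansion are unbounded from the fifth order on. We then show that the answer to the general question is negative. In the focusing case the Neumann value approaches no function with the period of the data if the mean of the data exceeds an explicit threshold. This happens for $\epsilon\sin^2t$ and every small $\epsilon>0$.
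\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
iq_t+q_{xx}-2\lambda|q|^2q=0,\qquad x>0,\quad t>0,\quad \lambda=\pm1,
\end{equation}
with the initial and boundary conditions
\begin{equation}\label{data}
q(x,0)=0,\qquad q(0,t)=g_0(t)=\epsilon h(t).
\end{equation}
Here $\epsilon>0$, and $h(t)=\sum h_ne^{int}$ is smooth with $h(0)=0$. Carroll and Bu \cite{CB} proved that compatible initial data in $H^2$ and Dirichlet data in $C^2$ give a unique global solution $q\in C([0,\infty);H^2)\cap C^1([0,\infty);L^2)$. In particular, the Neumann value $g_1(t)=q_x(0,t)$ is continuous. The unified method \cite{F1997,FIS} can describe $q$ for large $t$ only when the behavior of $g_1$ is known. We call $g_1$ \emph{asymptotically periodic} if $g_1-g_1^b\to0$ as $t\to\infty$ for some $2\pi$-periodic function $g_1^b$.

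Lenells and Fokas \cite{LF} raised the question whether $g_1$ is always asymptotically periodic. For $h=\sin t$ they expanded $g_1=\epsilon g_{11}+\epsilon^3g_{13}+\cdots$ and proved that $g_{11}$ and $g_{13}$ are periodic up to errors $O(t^{-3/2})$ and $O(t^{-1/16})$. Later they obtained a necessary condition on $g_1^b$ \cite{LFI} and a recursion for its formal expansion \cite{LFII}. Both of these results assume convergence at the rate $t^{-7/2}$.

For data $\alpha e^{i\omega t}$ and $\lambda=-1$, Boutet de Monvel, Kotlyarov and Shepelsky \cite{BKS} showed that a Neumann value asymptotic to $ce^{i\omega t}$ requires $\omega\geq\alpha^2$ or $\omega\leq-6\alpha^2$; see also \cite{BIK,BKSZ}. Particular solutions with asymptotically periodic boundary values have been constructed from Riemann--Hilbert problems, for example in \cite{FLQ}, but there the Dirichlet value is not prescribed exactly. Unconditional results are available for linear equations \cite{LFII,MMH} and for decaying data \cite{AK,ACK}. The periodic problem is listed as open in the recent survey \cite{AKsurvey}.

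\subsection{Convergence of the Neumann value}
Our results involve the mean $h_0$ and the size of the radiating modes,
\[
h_-=\Big(\sum_{n<0}|h_n|^2\Big)^{1/2}.
\]
For $\lambda=\pm1$ and small $\epsilon$ we prove the following.

(a) If $h(t+\pi)=-h(t)$, or if $|h_0|<c_*h_-$ for a certain absolute constant $c_*>0$, then $g_1=g_1^b+O(t^{-3/2})$.

(b) For $h=\sin t$ the exponent $3/2$ is optimal. The coefficient of $\epsilon^{2j+1}$ in $g_1$ differs from a periodic function by a term of exact order $t^{j-3/2}$. Thus the error $O(t^{-1/16})$ of \cite{LF} is really of order $t^{-1/2}$, and no higher odd coefficient is bounded.

The proof uses the Riccati equation for a quotient of eigenfunctions, whose periodic form underlies the recursion of \cite{LFII}. We solve the periodic equation exactly. We then compare the true solution with the periodic one on a line of steepest descent, as was done for the linear problem in \cite{LFII}. On this line the comparison reduces to a Volterra inequality with an integrable kernel.

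\subsection{A counterexample}
A condition on the mean cannot be avoided.

(c) If $\lambda=-1$ and $3|h_0|^2>2h_-^2$, then $g_1$ is not asymptotically periodic for any small $\epsilon$.

For the focusing equation the answer is therefore positive for $\epsilon\sin t$ and negative for $\epsilon\sin^2t$. The obstruction is that of \cite{BKS,LFI}, and the threshold corresponds to $\omega=-6\alpha^2$ with $\alpha=\epsilon|h_0|$ and $\omega=-4\epsilon^2h_-^2$. The difficulty is to exclude every periodic limit, of any size and with any rate of convergence.

Outside the cases (a) and (c) the question remains open. In particular, we neither prove nor disprove asymptotic periodicity for arbitrary data in the defocusing case.

\subsection{Organization of the paper}
Section \ref{grsec} contains the form of the global relation that we need. Statements (a), (b) and (c) are proved in sections \ref{persec}, \ref{sinesec} and \ref{focsec}. A product estimate is deferred to the appendix.

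\section{The global relation and the Riccati equation}\label{grsec}

Let
\[
V=\begin{pmatrix}-i(2k^2+\lambda|g_0|^2)&2kg_0+ig_1\\ \lambda(2k\bar g_0-i\bar g_1)&i(2k^2+\lambda|g_0|^2)\end{pmatrix},
\]
and let $\Phi(t,k)=(\Phi_1,\Phi_2)^T$ solve the $t$-part of the Lax pair,
\[
\Phi_t=(V-2ik^2)\Phi,\qquad\Phi(0,k)=(0,1)^T.
\]
It is entire in $k$, of order at most two. The quotient $s=\Phi_1/\Phi_2$ satisfies
\begin{equation}\label{ric}
s_t+4ik^2s=2kg_0+ig_1+N,\qquad N=-2i\lambda|g_0|^2s-V_{21}s^2,
\end{equation}
and
\begin{equation}\label{theta}
\partial_t\log\Phi_2=i\theta,\qquad\theta=\lambda|g_0|^2-iV_{21}s.
\end{equation}
Conversely, every solution of \eqref{ric} gives the solution $(s,1)^T\exp(i\int\theta\,dt)$ of the linear system.

\begin{lemma}\label{grlemma}
If $\im k\geq0$, then $|\Phi(t,k)|^2\leq\exp\big((1+\lambda)\|q(\cdot,t)\|_{L^1}\big)<\infty$.
\end{lemma}

\begin{proof}
With $x_L=\min(x,L)$ we have $\frac{d}{dt}\|x_Lq\|_2^2\leq4\|x_Lq\|_2\|q_x\|_2$. Hence $xq\in L^2$ and $q\in L^1$. Define $\mu(x,t,k)$ by
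\[
\mu_{1x}+2ik\mu_1=q\mu_2,\qquad\mu_{2x}=\lambda\bar q\mu_1,\qquad\mu(0,t,k)=\Phi(t,k).
\]
Extend $V$ to $x>0$ by writing $q,q_x$ for $g_0,g_1$. By \eqref{nls}, the vector $\mu_t-(V-2ik^2)\mu$ solves the same system in $x$. It vanishes at $x=0$, and therefore for all $x$. Now $\mu(x,0,k)=(0,1)^T$, and $q,q_x\to0$ as $x\to\infty$, locally uniformly in $t$. Hence $\mu\to(0,1)^T$ as $x\to\infty$. The lemma follows by integrating
\[
\partial_x|\mu|^2=4(\im k)|\mu_1|^2+2(1+\lambda)\re(q\mu_2\bar\mu_1)\geq-(1+\lambda)|q||\mu|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{halfplane}
Let $k_*\in\R$, let $\Gamma=k_*+e^{-i\pi/4}\R$, and let $\Pi$ be the closed half-plane above $\Gamma$. Suppose that $\Phi_2\neq0$ on $[0,T]\times\Gamma$. Then, for $0<t\leq T$, the function $s(t,\cdot)$ is holomorphic and bounded in $\Pi$, and
\begin{equation}\label{largek}
s=\frac{g_0}{2ik}+\frac{g_1}{4k^2}+o(k^{-2})
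\end{equation}
as $k\to\infty$ along $\Gamma$.
\end{lemma}

\begin{proof}
For large $k\in\Gamma$ we have $\re(4ik^2)\geq3|k|^2$. The function $y=s-g_0/(2ik)$ vanishes at $t=0$. As long as $|ky|\leq1$, it satisfies $y_t+4ik^2y=ig_1+O(k^{-1})$. Duhamel's formula gives $y=O(k^{-2})$ uniformly on $[0,T]$, and $4k^2y\to g_1(t)$ for $t>0$. This proves \eqref{largek}. It also gives $\theta=O(k^{-1})$, so $\Phi=(0,1)^T+O(k^{-1})$ on $\Gamma$.

By lemma \ref{grlemma}, $\Phi$ is bounded for $\im k\geq0$. The rest of $\Pi$ is a sector of opening $\pi/4$, in which $\Phi$ is bounded by the Phragm\'en--Lindel\"of principle. The same principle, applied to $k(\Phi-(0,1)^T)$, gives $\Phi=(0,1)^T+O(k^{-1})$ in $\Pi$, uniformly on $[0,T]$. By the argument principle, the number of zeros of $\Phi_2$ in $\Pi$ is independent of $t$. It is zero at $t=0$.
\end{proof}

\section{Time-periodic boundary conditions}\label{persec}

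\begin{theorem}\label{mainth}
There is an absolute constant $c_*>0$ with the following property. Let $\lambda=\pm1$, and suppose that
\[
\text{\upshape(A)}\quad h(t+\pi)=-h(t)\qquad\text{or}\qquad\text{\upshape(B)}\quad|h_0|<c_*h_-.
\]
Then, for $0<\epsilon<\epsilon_0(h)$, there is a continuous $2\pi$-periodic function $g_1^b$ such that the solution of \eqref{nls}--\eqref{data} satisfies
\[
q_x(0,t)=g_1^b(t)+O(t^{-3/2}),\qquad t\to\infty.
\]
In case {\upshape(A)}, $g_1^b$ is the sum of a power series in $\epsilon$ which converges uniformly in $t$.
\end{theorem}

\begin{remark}
Condition (B) holds for every real $h\not\equiv0$ of mean zero.
\end{remark}

In this section $C$ and $c$ denote absolute constants, while the constants in $O(\cdot)$ may depend on $h$. We write $a_n=\epsilon h_n$, and $\langle\cdot\rangle$ denotes the mean over a period.

\subsection{The periodic solution of the Riccati equation}
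Put $\sigma=1/2$ in case (A) and $\sigma=\epsilon h_-\leq1/2$ in case (B). Define
\begin{align*}
G&=\{|k|<\sigma/2\}\cup\{k\neq0:\ |\arg(-k)|>\pi/8,\ |\arg(ik)|>\pi/8\},\\
H&=\{|k|<\sigma/2\}\cup\{|\im k^2|>|\re k^2|\}\subset G.
\end{align*}
The set $H$ is invariant under conjugation. For $n\neq0$ let $k_n$ be the root of $4k^2+n=0$ on the boundary of the first quadrant. Let $k_0$ be the root of $k^2+\lambda\sigma^2=0$ on this boundary.

For $F$ holomorphic in $G$, put
\[
\mathcal L_nF=\frac{F(k)-F(k_n)}{4i(k^2-k_n^2)}.
\]
Then
\begin{equation}\label{division}
|F|\leq M(|k_n|+|k|)\ \text{ on }G\quad\Longrightarrow\quad|\mathcal L_nF|\leq\frac{CM}{|k_n|+|k|}\ \text{ on }G.
\end{equation}
Indeed, $|k+k_n|\geq c(|k|+|k_n|)$ on $G$. The divided difference of $F$ is at most $CM$ outside the disk $|k-k_n|\leq|k_n|/2$. This disk lies in $G$, so the same bound holds inside it by the maximum principle.

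For $f=\sum f_n(k)e^{int}$, let $\|f\|_j=\sum_n\sup_G(1+|k|)^j|f_n(k)|$. If $\langle F\rangle=0$, then by \eqref{division} the equation $p_t+4ik^2p=i\chi(t)+F$ has the solution
\begin{equation}\label{linsol}
p_n=\mathcal L_nF_n,\qquad\chi_n=iF_n(k_n),\qquad\|p\|_1+\|\chi\|_0\leq C\|F\|_0.
\end{equation}
The nonzero modes of the linear part of \eqref{ric} are solved by
\[
s^{(1)}=\sum_{n\neq0}\frac{a_ne^{int}}{2i(k+k_n)},\qquad g^{(1)}=\sum_{n\neq0}2ik_na_ne^{int}.
\]

Given a periodic solution $s^b$ of \eqref{ric} with $g_1$ replaced by $g_1^b$, we denote the corresponding $V$ and $\theta$ by $V^b$ and $\theta^b$. For $k\in H$ we put
\[
\tilde s(t,k)=\lambda\overline{s^b(t,\bar k)},\qquad\Theta(t,k)=\theta^b(t,k)+\overline{\theta^b(t,\bar k)}.
\]

\begin{proposition}\label{background}
Let $\varrho>0$ be less than a suitable absolute constant. Assume {\upshape(A)}, or assume {\upshape(B)} with $c_*=\varrho^3$. For small $\epsilon$ there are a continuous periodic function $g_1^b$ and a periodic solution $s^b$ of \eqref{ric} with $g_1=g_1^b$, which is bounded and holomorphic in $G$. For $k\in H$,
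\begin{align}
|s^b|+|\Theta|&\leq C\varrho(1+|k|/\sigma)^{-1/2},\label{P1}\\
|\langle\Theta\rangle(k)-\langle\Theta\rangle(0)|&\leq C\varrho\sigma(\sigma+|k|).\label{P2}
\end{align}
The expansion \eqref{largek} holds for $s^b,g_1^b$ as $k\to\infty$ in $H$. In case {\upshape(A)}, $s^b$ and $g_1^b$ are convergent odd power series in $\epsilon$, one has $\Theta=O(\epsilon^2)$, and $\varrho$ may be replaced by $O(\epsilon)$.
\end{proposition}

\begin{proof}
\emph{Case} (A). Write $s^b=s^{(1)}+p$ and $g_1^b=g^{(1)}+\chi$, using odd harmonics only. Then $N$ contains only odd harmonics. It is a continuous homogeneous cubic polynomial over $\R$ in $(\epsilon,p,\chi)$, for the norms $\|p\|_1$, $\|\chi\|_0$ and $\|N\|_0$. The analytic implicit function theorem, applied to \eqref{linsol} with $F=N$, gives a solution $(p,\chi)=O(\epsilon^3)$. It is an odd power series in $\epsilon$.

\emph{Case} (B). The zero mode is now resonant. Let $b=-i\lambda\overline{g^{(1)}}$, and let $\beta$ be the primitive of $b$ with mean zero. We seek
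\[
s^b=w(k)+y,\qquad y=s^{(1)}-w^2\beta+p,\qquad g_1^b=g^{(1)}+c_0+\chi,
\]
where $\langle p\rangle=\langle\chi\rangle=0$, in the ball
\begin{equation}\label{ball}
\max\Big\{\sup_G\frac{\sigma+|k|}{\sigma}|w|,\ \frac{|c_0|}{\sigma^2},\ \frac{\|p\|_1}{\epsilon^{3/2}},\ \frac{\|\chi\|_0}{\epsilon^{3/2}}\Big\}\leq\varrho.
\end{equation}
Equation \eqref{ric} becomes $p_t+4ik^2(p+w)=2ka_0+ic_0+i\chi+\hat N$, where
\[
\hat N=-2i\lambda|g_0|^2s^b-V^b_{21}(2wy+y^2)-\lambda(2k\bar g_0-i\bar c_0-i\bar\chi)w^2+4ik^2w^2\beta.
\]
On the ball we have $\|w\|_1\leq\varrho$, $|kw|\leq\varrho\sigma$ and $\|y\|_1+\|V_{21}^b\|_{-1}=O(\epsilon)$. Therefore
\begin{equation}\label{Nhat}
\|\hat N\|_0\leq\varrho^3\epsilon^{3/2}+O(\epsilon^2).
\end{equation}
Next, $\langle b\beta\rangle=0$ and
\[
\langle bs^{(1)}\rangle\big|_{k=0}=i\lambda\sum_{n\neq0}\frac{\bar k_n}{k_n}|a_n|^2=i\lambda\Big(\sum_{n<0}|a_n|^2-\sum_{n>0}|a_n|^2\Big).
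\]
It follows that
\begin{equation}\label{mean}
\big\langle\lambda|g_0|^2-iV^b_{21}y\big\rangle=\lambda\big(|a_0|^2+2\epsilon^2h_-^2\big)+O(\epsilon^2|k|+\epsilon^{5/2}).
\end{equation}
The equation for the mean is $4i(k^2-k_0^2)w=ic_0+F$, where by \eqref{mean}
\begin{align*}
F&=2ka_0+\langle\hat N\rangle+4i\lambda\sigma^2w\\
&=2ka_0-2i\lambda|a_0|^2w-\lambda(2k\bar a_0-i\bar c_0)w^2+O(\epsilon^{5/2}).
\end{align*}
Since $|a_0|\leq\varrho^3\sigma$, we have $|F|\leq C\varrho^3\sigma(\sigma+|k|)$ for small $\epsilon$.

Consider the map which sends $(w,c_0,p,\chi)$ to $\mathcal L_0F$, $iF(k_0)$ and the solution \eqref{linsol} with source $\hat N-\langle\hat N\rangle$. By \eqref{division} and \eqref{Nhat}, it takes the ball \eqref{ball} into the ball of radius $C\varrho^3$. It is a polynomial over $\R$ of degree at most five. By Markov's inequality along lines, its Lipschitz constant on the ball of radius $\varrho/2$ is at most $C\varrho^2$. Hence it has a fixed point.

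\emph{The estimates.} In both cases let $k\in H$ and $|k|\geq1$. Then $|4k^2+n|\geq c(|k|^2+|n|)$ and $\sum|N_n(k)|=O(\epsilon^3/|k|)$. If $c_n$ denotes the Fourier coefficients of $g_1^b$, then \eqref{ric} gives
\[
s^b_n-\frac{a_n}{2ik}=\frac{ic_n+N_n-na_n/(2k)}{i(4k^2+n)}.
\]
This yields \eqref{largek} by dominated convergence. It also yields $s^b-g_0/(2ik)=O(\epsilon/|k|^2)$, and hence $\theta^b=O(\epsilon^2/|k|)$. For $|k|\leq1$ we have $\theta^b=O(\epsilon^2)$ in case (A) and $\theta^b=O(\epsilon)$ in case (B). The claims in case (A) follow.

In case (B), \eqref{P1} follows from \eqref{ball} and the bound
\[
\frac{\epsilon}{1+|k|}=O(\epsilon^{1/2})(1+|k|/\sigma)^{-1/2}.
\]
Finally, $\langle\theta^b\rangle$ differs from the left side of \eqref{mean} by $-i\lambda(2k\bar a_0-i\bar c_0)w$, which is at most $C\varrho\sigma^2$ in modulus. This gives \eqref{P2}.
\end{proof}

\subsection{The line of steepest descent}
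Let $\zeta(k)=4k^2+\langle\Theta\rangle(k)$. This function is real on $(-\sigma/2,\sigma/2)$. By \eqref{P2} and Cauchy's estimates,
\[
|\partial_k^j\langle\Theta\rangle|\leq C\varrho\sigma^{2-j},\qquad|k|\leq\sigma/4,\quad j=1,2,3.
\]
By Rouch\'e's theorem, $\zeta'$ has exactly one zero $k_*$ in this disk. It is real, and $|k_*|\leq C\varrho\sigma$. Put $\nu=\zeta(k_*)\in\R$, and define $\Gamma$ and $\Pi$ as in lemma \ref{halfplane}. For small $\varrho$ we have $\Gamma\subset H$ and $\Pi\subset G$.

For $r>0$ we use the notation
\[
z=re^{-i\pi/4},\qquad k_\pm=k_*\pm z,\qquad[f]=f(k_+)-f(k_-),
\]
and $d(r)=\min\{r/\sigma,\sqrt{\sigma/r}\}$. Then
\begin{equation}\label{odd}
\begin{gathered}
|[s^b]|+|[\tilde s]|+|[\Theta]|\leq C\varrho d(r),\\
|\zeta(k_\pm)-\nu-4z^2|\leq C\varrho r^2,\qquad|[\zeta]|\leq C\varrho r^2d(r).
\end{gathered}
\end{equation}
For $r\leq\sigma/8$ these bounds follow from Cauchy's estimates and Taylor's formula at $k_*$. For $r\geq\sigma/8$ the first follows from \eqref{P1}. The other two follow from \eqref{P2}, which gives $|\zeta(k_\pm)-\nu-4z^2|\leq C\varrho\sigma r$.

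Define
\[
E(t,\tau,k)=\exp\Big(-i\int_\tau^t\big(4k^2+\Theta(t',k)\big)dt'\Big),\qquad0\leq\tau\leq t.
\]
The periodic function $\Theta-\langle\Theta\rangle$ contributes to the exponent over at most one period, and $-4iz^2=-4r^2$. Hence \eqref{odd} implies
\begin{equation}\label{E}
|E(t,\tau,k_\pm)|\leq Ce^{-3r^2(t-\tau)},\qquad|[E(t,\tau,\cdot)]|\leq C\varrho d(r)e^{-2r^2(t-\tau)}.
\end{equation}

\subsection{An integral equation for the Neumann value}
Let $\delta=g_1-g_1^b$. For $k\in\Gamma$ we substitute
\begin{equation}\label{mobius}
v=\frac{s-s^b}{1-\tilde ss},\qquad u:=s-s^b=\frac{(1-\tilde ss^b)v}{1+\tilde sv}.
\end{equation}
Conjugating \eqref{ric} gives $\tilde s_t=V^b_{21}-2V^b_{11}\tilde s-V^b_{12}\tilde s^2$. If $\delta=0$, it follows that
\begin{align*}
(s-s^b)_t&=\big(2V^b_{11}-V^b_{21}(s+s^b)\big)(s-s^b),\\
(1-\tilde ss)_t&=-(V^b_{12}\tilde s+V^b_{21}s)(1-\tilde ss),
\end{align*}
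so that $v_t=-i(4k^2+\Theta)v$. In general $s_t$ contains the additional terms $i\delta+i\lambda\bar\delta s^2$. Thus \eqref{ric} with $s(0,k)=0$ is equivalent to
\begin{equation}\label{veq}
\begin{gathered}
v(t,k)=-E(t,0,k)s^b(0,k)+\int_0^tE(t,\tau,k)Q(\tau,k)\,d\tau,\\
Q=\frac{i\delta(1+\tilde sv)^2+i\lambda\bar\delta(s^b+v)^2}{1-\tilde ss^b}.
\end{gathered}
\end{equation}
Every nonlinear term now carries a factor $\delta$ or $\bar\delta$.

Let
\[
K(t)=\sigma^2(\sigma^2t)^{-3/4}(1+\sigma^2t)^{-3/4},
\]
and let $*$ denote convolution over $(0,t)$. Since $K$ is decreasing, and by scaling,
\begin{equation}\label{K}
\int_0^\infty K\,dt\leq C,\qquad K*K\leq CK,\qquad\int_0^\infty rd(r)e^{-2r^2t}dr\leq CK(t).
\end{equation}

\begin{lemma}\label{Tlemma}
There is an absolute constant $c_1>0$ such that the following holds for small $\varrho$. If $\delta$ is any continuous function on $(0,T]$ with $\int_0^T|\delta|\,dt\leq c_1$, then \eqref{veq} has a solution on $[0,T]\times\Gamma$ with $|v|\leq1$. With $u$ given by \eqref{mobius}, the function
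\[
(\mathcal T\delta)(t)=\frac4\pi\int_0^\infty r\,[u(t,\cdot)]\,dr
\]
satisfies $|\mathcal T\delta|\leq C\varrho(K+K*|\delta|)$ on $(0,T]$.
\end{lemma}

\begin{proof}
Put $U(r,t)=\int_0^te^{-2r^2(t-\tau)}|\delta(\tau)|\,d\tau\leq c_1$. As long as $|v|\leq1$ we have $|Q|\leq C|\delta|$, and so
\begin{equation}\label{vbound}
|v(t,k_\pm)|\leq C(\varrho e^{-2r^2t}+U).
\end{equation}
This is less than $1/2$ if $\varrho$ and $c_1$ are small. Hence the solution exists on $[0,T]$.

By \eqref{odd}, $|[Q]|\leq C|\delta|(\varrho d+|[v]|)$. Together with \eqref{E}, this gives
\[
|[v]|\leq C\varrho d\,(e^{-2r^2t}+U)+C\int_0^te^{-2r^2(t-\tau)}|\delta(\tau)|\,|[v(\tau,\cdot)]|\,d\tau.
\]
For small $c_1$ we first obtain $\sup_t|[v]|\leq C\varrho d$. Substituting this in the integral, we find
\begin{equation}\label{oddv}
|[v]|\leq C\varrho d\,(e^{-2r^2t}+U),\qquad|[Q]|\leq C\varrho d\,|\delta|.
\end{equation}
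Since $|[u]|\leq C(|[v]|+\varrho d\max|v(t,k_\pm)|)$, the first bound holds for $[u]$ as well. It remains to use \eqref{K}.
\end{proof}

\begin{proof}[Proof of theorem \ref{mainth}]
Let $\delta=g_1-g_1^b$, and suppose that $\int_0^T|\delta|\,dt\leq c_1$. By lemma \ref{Tlemma}, the solution of \eqref{ric} with $s(0,k)=0$ exists on $[0,T]\times\Gamma$. Hence $\Phi_2\neq0$ there.

Fix $t\in(0,T]$. By lemma \ref{halfplane} and proposition \ref{background}, $u=s-s^b$ is bounded and holomorphic in $\Pi$, and $(k-k_*)^2u\to\delta(t)/4$ at both ends of $\Gamma$. By the Phragm\'en--Lindel\"of and Lindel\"of theorems, this limit is uniform in $\Pi$. Integrating $(k-k_*)u$ around large half-disks in $\Pi$ centered at $k_*$, we obtain
\[
-i\int_0^\infty r\,[u]\,dr+\frac{i\pi}{4}\delta(t)=0.
\]
In other words,
\begin{equation}\label{fixed}
\delta=\mathcal T\delta\quad\text{on }(0,T].
\end{equation}
Lemma \ref{Tlemma} and \eqref{K} now give $\int_0^T|\delta|\,dt\leq C\varrho(1+c_1)$. We fix $\varrho$ so small that this is at most $c_1/2$. By continuity in $T$, the assumption $\int_0^T|\delta|\,dt\leq c_1$ then holds for every $T$.

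The number $M_T=\sup_{(0,T]}|\delta|/K$ is finite, and \eqref{fixed} gives $M_T\leq C\varrho(1+M_T)$. For small $\varrho$ we conclude that
\begin{equation}\label{deltabound}
|\delta(t)|\leq C\varrho K(t)\leq C\varrho\sigma^{-1}t^{-3/2},\qquad t>0.\qedhere
\end{equation}
\end{proof}

\section{The sine-wave}\label{sinesec}

\begin{theorem}\label{sineth}
Let $h(t)=\sin t$ and $\lambda=\pm1$. Uniformly for small $\epsilon$ and $t\geq1$,
\begin{equation}\label{leading}
g_1(t)=g_1^b(t)+\frac{e^{-i\pi/4}}{2\sqrt\pi}\frac{\epsilon}{t^{3/2}}\Big(e^{-i\nu t}+O(|\epsilon|+t^{-1})\Big),
\end{equation}
where $\nu=\lambda\epsilon^2+O(\epsilon^4)$ is real. Let $g_{1,n}$ and $g^b_{1,n}$ be the Taylor coefficients of $g_1$ and $g_1^b$ at $\epsilon=0$. They vanish for even $n$, and for each $j\geq0$,
\begin{equation}\label{coeff}
g_{1,2j+1}(t)=g^b_{1,2j+1}(t)+\frac{e^{-i\pi/4}}{2\sqrt\pi}\frac{(-i\lambda)^j}{j!}\,t^{j-3/2}+O(t^{j-2}),\qquad t\to\infty.
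\end{equation}
\end{theorem}

\begin{remark}
Formula \eqref{linsol} with $F=N$ gives the Fourier coefficients of $g^b_{1,3}$ as
\[
-\frac{i\lambda}{2}\sum_{j+j'-l=n}\bar h_lh_jh_{j'}\frac{k_n+k_j+k_{j'}+\bar k_l}{(k_n+k_j)(k_n+k_{j'})},
\]
as in the recursion of \cite{LFII}. Thus
\[
\lambda g^b_{1,3}=\frac{4+3i}{16}\cos t-\frac{7+4i}{16}\sin t+\frac{(1-\sqrt3)(\sqrt3+i)}{16}(\cos3t-\sin3t).
\]
The last coefficient agrees with the one found in \cite{LF}.
\end{remark}

\begin{proof}[Proof of theorem \ref{sineth}]
We are in case (A), so $\varrho=O(\epsilon)$ and $k_*=O(\epsilon^2)$. The computation leading to \eqref{mean} gives $\langle\theta^b\rangle(0)=2\lambda\epsilon^2h_-^2+O(\epsilon^4)$. Since $h_-^2=1/4$, we obtain $\nu=\lambda\epsilon^2+O(\epsilon^4)$.

By \eqref{deltabound}, $U=O(\epsilon)\,e^{-2r^2\cdot}*K$. By \eqref{E} and \eqref{oddv}, the integral in \eqref{veq} contributes $O(\epsilon dU)$ to $[v]$. Moreover,
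\[
u-v=-\frac{\tilde sv(s^b+v)}{1+\tilde sv},
\]
so \eqref{vbound} and \eqref{oddv} give $[u-v]=O(\epsilon^2d\,(e^{-2r^2t}+U))$. Next, $\partial_ks^{(1)}=-2\epsilon$ at $t=k=0$. Together with \eqref{odd}, this gives
\begin{align*}
[s^b(0,\cdot)]&=-4\epsilon z+O(\epsilon^2r+\epsilon r^3),\\
E(t,0,k_+)&=e^{-i\nu t-4r^2t}+O(\epsilon e^{-2r^2t}).
\end{align*}
Using \eqref{E} once more, we arrive at
\[
[u]=4\epsilon ze^{-i\nu t-4r^2t}+O\big((\epsilon^2r+\epsilon r^3)e^{-2r^2t}+\epsilon dU\big).
\]
We insert this in \eqref{fixed}. Since $\int_0^\infty r^2e^{-4r^2t}dr=\sqrt\pi\,t^{-3/2}/32$, the bounds \eqref{K} give \eqref{leading}.

To prove \eqref{coeff}, fix a large $T$ and let $\epsilon$ be complex with $|\epsilon|<2T^{-1/2}$. The functions $s^b$, $\tilde s$ and $\Theta$ extend holomorphically in $\epsilon$ through their power series, and so do $k_*$ and $\nu$. The bounds \eqref{P1}, \eqref{P2} and \eqref{odd} persist with $\varrho=O(|\epsilon|)$. The number $\nu$ is no longer real, but $|\nu|T=O(1)$. Hence \eqref{E} persists for $t\leq T$, with constants independent of $T$.

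Replace $\bar\delta$ in \eqref{veq} by an independent function $\delta'$, and call the resulting operator $\mathcal T(\epsilon,\delta,\delta')$. Lemma \ref{Tlemma} holds for it with $|\delta|+|\delta'|$ in place of $|\delta|$. On pairs of continuous functions on $(0,T]$, with the norm $\sup(|\delta|+|\delta'|)/K$, consider the map
\[
(\delta,\delta')\mapsto\Big(\mathcal T(\epsilon,\delta,\delta'),\ \overline{\mathcal T(\bar\epsilon,\bar\delta',\bar\delta)}\Big).
\]
It is holomorphic in $(\epsilon,\delta,\delta')$. It sends a small ball, whose radius is independent of $T$, into a ball of radius $O(|\epsilon|)$. By Cauchy's estimates it is a contraction on the ball of half the radius. Its fixed point is holomorphic in $\epsilon$ and has norm $O(|\epsilon|)$. For real $\epsilon$ it equals $(\delta,\bar\delta)$, by \eqref{fixed} and \eqref{deltabound}.

Thus $\delta$ extends holomorphically in $\epsilon$, and the derivation of \eqref{leading} applies to the extension. On the circle $|\epsilon|=T^{-1/2}$ it gives
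\[
\delta(T)=\frac{e^{-i\pi/4}}{2\sqrt\pi}\,\epsilon\,T^{-3/2}e^{-i\lambda\epsilon^2T}+O(T^{-5/2}).
\]
Cauchy's formula on this circle yields \eqref{coeff}. The even coefficients vanish because of the symmetry $q\mapsto-q$.
\end{proof}

\section{Loss of periodicity in the focusing case}\label{focsec}

\begin{theorem}\label{counterth}
Let $\lambda=-1$, and suppose that $3|h_0|^2>2h_-^2$. Then, for $0<\epsilon<\epsilon_0(h)$, there is no $2\pi$-periodic function $g_1^b$ such that the solution of \eqref{nls}--\eqref{data} satisfies $q_x(0,t)-g_1^b(t)\to0$ as $t\to\infty$.
\end{theorem}

\begin{remark}
For $h=\sin^2t$ we have $h_0=1/2$ and $h_-=1/4$, so the theorem applies. By scaling, it also excludes limits of period $2\pi n$ for $\epsilon<\epsilon_0(h,n)$. It does not exclude periods which grow as $\epsilon\to0$, nor the weaker property $g_1(t+2\pi)-g_1(t)\to0$.
\end{remark}

Suppose that the theorem is false. Then, along a sequence $\epsilon\to0$, a limit $g_1^b=\sum c_ne^{int}$ exists. It is continuous, being the uniform limit of $g_1(\cdot+2\pi j)$ on $[0,2\pi]$. We derive a contradiction in a series of lemmas. Constants may now depend on $h$, but not on $\epsilon$ or $g_1^b$ unless this is stated.

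Write $k=\xi+i\eta$, and let $D_1$ and $D_2$ be the open first and second quadrants. Let $V^b$ be $V$ with $g_1$ replaced by $g_1^b$. Let $Z(k)$ be the monodromy matrix of $\phi_t=V^b\phi$, and let $e^{2\pi\gamma(k)}$ be its spectral radius. Since $\det Z=1$, the continuous function $\gamma$ is nonnegative.

\subsection{Two inequalities for the Floquet exponent}

\begin{lemma}\label{floquet}
We have $\gamma\geq4\xi\eta$ in $D_1$. The points $Re^{3\pi i/4}$ with $R$ large lie in one component $\mathcal D$ of the set $\{\eta>0,\ \gamma>0\}$, and $\gamma\leq-4\xi\eta$ in $\mathcal D$. In particular, $\mathcal D$ does not meet $D_1$.
\end{lemma}

\begin{proof}
The function $\phi=e^{2ik^2t}\Phi$ solves $\phi_t=V\phi$. By lemma \ref{grlemma},
\begin{equation}\label{phibound}
|\phi(t,k)|\leq e^{-4\xi\eta t},\qquad\eta\geq0.
\end{equation}
The transfer matrices $Z_j$ of this equation over $[2\pi j,2\pi j+2\pi]$ converge to $Z$, locally uniformly in $k$. Hence
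\[
\limsup_{j\to\infty}\frac1{2\pi j}\log\|Z_{j-1}\cdots Z_0\|\leq\gamma.
\]
A unimodular $2\times2$ matrix has the same norm as its inverse. So $\phi$ cannot grow or decay at an exponential rate greater than $\gamma$. With \eqref{phibound}, this proves the first claim.

For $k=Re^{3\pi i/4}$ we have $4ik^2=4R^2$, and $g_0$ and $g_1$ are bounded. For fixed $\epsilon$ and large $R$, \eqref{ric} gives $s=O(R^{-1})$ uniformly in $t$. By \eqref{theta}, $\phi$ then grows exponentially. In particular $\gamma>0$ at these points.

We now use the classical argument of Poincar\'e and Perron. Near any point of $\mathcal D$, choose a holomorphic eigenbasis of $Z$. In this basis $Z_j=\diag(\rho,\rho^{-1})+o(1)$ with $|\rho|=e^{2\pi\gamma}>1$. Write $\phi(2\pi j,k)=(x_j,y_j)^T$. For $j\geq j_0$, the action of $Z_j^{-1}$ on $x/y$ maps the closed unit disk into itself and is a uniform contraction. Hence there is a unique $\ell(k)$ such that $|x_j|\leq|y_j|$ for all $j\geq j_0$ exactly when $x_{j_0}=\ell y_{j_0}$. The function $\ell$ is holomorphic, as a uniform limit of holomorphic functions.

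If $x_{j_0}=\ell y_{j_0}$, then $\phi$ decays. Otherwise $|x_j|>|y_j|$ for all large $j$, and $\phi$ grows at the exact rate $\gamma$. The set where $\phi$ decays is thus locally the zero set of a holomorphic function. It is not all of $\mathcal D$, so it is discrete in $\mathcal D$. Off this set \eqref{phibound} gives $\gamma\leq-4\xi\eta$, and the inequality extends by continuity.
\end{proof}

\subsection{The size of the periodic limit}
For $R\geq1$ let $\omega_n=1+|n|/R^2$. For periodic functions define
\[
\|f\|_-=R^{-1}\|\omega_n^{-1/3}f_n\|_{\ell^2},\qquad\|f\|_+=R\,\|\omega_n^{2/3}f_n\|_{\ell^2}.
\]
Then $\|f\|_-\leq R^{-2}\|f\|_+$ and $|\langle fg\rangle|\leq\|f\|_-\|g\|_+$. Multiplication by $g_0$ or $\bar g_0$ has norm $O(\epsilon)$ in both spaces. By appendix \ref{app},
\begin{equation}\label{product}
\sup|g|\leq C\|g\|_+,\qquad\|fg\|_-\leq C\|f\|_-\|g\|_+.
\end{equation}
Put $X(R)=\|g_1^b\|_-$. The function $R^{1/3}X(R)$ is continuous and nonincreasing. Finally, define
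\begin{equation}\label{fdef}
\begin{aligned}
f(k)&=\sum_n\Big(\frac{(2ka_n+ic_n)(2k\bar a_n-i\bar c_n)}{4k^2+n}-|a_n|^2\Big)\\
&=\sum_n\frac{|c_n|^2-n|a_n|^2-4k\im(\bar a_nc_n)}{4k^2+n}.
\end{aligned}
\end{equation}

\begin{lemma}\label{pert}
Fix $\alpha\in(0,1]$. Suppose that $\eta>0$ and $|\im k^2|\geq\alpha R^2$, where $R=\max(1,|k|)$. Let $X=X(R)$ and $W=X+\epsilon$. If $W$ is less than a constant depending on $\alpha$ and $h$, then $\gamma(k)>0$. If in addition $k\in D_1\cup\mathcal D$, then
\[
\im f(k)\geq-C_\alpha W\big(W^3/R+X^3\big).
\]
\end{lemma}

\begin{proof}
The constants in this proof depend on $\alpha$. Since $|4k^2+n|\geq c(R^2+|n|)$, the operator $L=\partial_t+4ik^2$ satisfies $\|L^{-1}F\|_+\leq C\|F\|_-$ on periodic functions. With $s=g_0/(2ik)+y$, the periodic version of \eqref{ric} is
\[
y=L^{-1}\Big(ig_1^b-\frac{\dot g_0}{2ik}+N\Big).
\]
Put $Y=X+\epsilon/R$. The linear term has norm at most $C_1Y$. On the ball $\|y\|_+\leq2C_1Y$ we have $\|s\|_-\leq CW/R^2$, and multiplication by $s$ has norm at most $CY$ for $\|\cdot\|_-$. Therefore
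\[
\|N\|_-\leq C\Big(\frac{\epsilon^2W}{R^2}+\frac{\epsilon YW}{R}+XY^2\Big)\leq C\min\big\{W^2Y,\ W^3/R+X^3\big\}.
\]
Since $\|V^b_{21}\|_-\leq CW$, the Lipschitz constant of $y\mapsto N$ is at most $CW^2$. For small $W$ there is thus a periodic solution, and
\[
s=L^{-1}(2kg_0+ig_1^b)+L^{-1}N.
\]
Its function $\theta$ satisfies
\[
|\langle\theta\rangle-f(k)|\leq CW(W^3/R+X^3),\qquad|f(k)|\leq CW^2.
\]

By \eqref{theta}, $i(2k^2+\langle\theta\rangle)$ is a Floquet exponent. For small $W$ it follows that
\[
\gamma=(\operatorname{sgn}\xi)\big(4\xi\eta+\im\langle\theta\rangle\big)>0.
\]
Each of the two inequalities in lemma \ref{floquet} now says that $\im\langle\theta\rangle\geq0$.
\end{proof}

The next proof is a continuity argument in the spectral parameter. It is similar in spirit to the low regularity estimates of \cite{KVZ}.

\begin{lemma}\label{small}
For small $\epsilon$ we have $X(1)\leq C\epsilon$.
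\end{lemma}

\begin{proof}
Suppose that $X_0=X(R_0)$ is less than a small constant, for some $R_0\geq1$. For $R\geq R_0$ we have $X(R)^3\leq(R_0/R)X_0^3$. Also $|c_n|\leq R_0(1+|n|)^{1/3}X_0$, so $\sum|a_n||c_n|\leq C\epsilon R_0X_0$. Lemma \ref{pert} at $k=Re^{i\pi/4}$ gives
\[
\sum_n\frac{4R^2|c_n|^2}{16R^4+n^2}\leq C\frac{R_0}{R}\,\Xi,\qquad\Xi=\epsilon^2+\epsilon X_0+X_0^4.
\]
Hence $\sum_{|n|\leq R^2}|c_n|^2\leq CRR_0\Xi$. Summing over $R=2^jR_0$, we find
\[
X_0^2\leq CR_0^{-2/3}\sum_{j\geq0}(2^jR_0)^{-4/3}\,2^jR_0^2\,\Xi\leq C\,\Xi.
\]
So there is a constant $c_2>0$ such that $X(R_0)\leq c_2$ implies $X(R_0)\leq C\epsilon$. Since $X$ is continuous and tends to zero at infinity, the lemma follows when $C\epsilon<c_2$.
\end{proof}

\begin{lemma}\label{Blemma}
Along a subsequence $\epsilon\to0$,
\[
B_\epsilon:=\sum_n|a_n|^2-\sum_{n\neq0}\frac{|c_n|^2}{n}=\epsilon^2\big(|h_0|^2+2h_-^2+o(1)\big).
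\]
\end{lemma}

\begin{proof}
By lemma \ref{small}, $\sum(1+|n|)^{-2/3}|c_n/\epsilon|^2\leq C$. We may assume that $c_n/\epsilon\to\hat c_n$ for each $n$. The tails of the series in \eqref{fdef} and in $B_\epsilon$, divided by $\epsilon^2$, are uniformly small. Thus $f/\epsilon^2$ converges in $D_1\cup D_2$ to the meromorphic function $\hat f$ given by \eqref{fdef} with $h_n,\hat c_n$ in place of $a_n,c_n$.

A fixed $k\in D_2$ lies in $\mathcal D$ for small $\epsilon$. Indeed, by lemma \ref{pert}, $\gamma>0$ on a path in $D_2$ which joins $k$ to the ray $\arg k=3\pi/4$ and then follows this ray to infinity. The same lemma now gives $\im\hat f\geq0$ in $D_1\cup D_2$. Hence $\hat f$ has no poles in the upper half-plane, and its real poles have negative residues.

For $n>0$, regularity at $k_n=i\sqrt n/2$ gives $|\hat c_n|^2=n|h_n|^2$. For $n<0$, the residue at $k_n>0$ is $|2k_nh_n+i\hat c_n|^2/(8k_n)$, so it must vanish. Therefore $|\hat c_n|^2=|n||h_n|^2$ for all $n\neq0$, and the lemma follows.
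\end{proof}

\subsection{The spectrum near the origin}

\begin{lemma}\label{average}
There is $r_0>0$ such that, for small $\epsilon$ and $|k|\leq r_0$, the matrix $Z(k)$ is conjugate to $e^{2\pi A(k)}$. Here $A$ is holomorphic and traceless, and
\[
A=\begin{pmatrix}-i(2k^2-B_\epsilon)&2ka_0+ic_0\\-2k\bar a_0+i\bar c_0&i(2k^2-B_\epsilon)\end{pmatrix}+O\big(\epsilon^3+\epsilon^2|k|+|k|^6\big).
\]
In particular, $\gamma(k)=0$ if and only if $\det A(k)\in[0,\infty)$.
\end{lemma}

\begin{proof}
We use the norms with $R=1$. By lemma \ref{small}, $\|V^b\|_-=O(\epsilon+|k|^2)$. Let $\partial^{-1}$ denote the primitive with mean zero. By \eqref{product}, the equation
\[
P=I+\partial^{-1}\big(V^bP-P\langle V^bP\rangle\big),\qquad\langle P\rangle=I,
\]
can be solved by contraction, with $\|P-I\|_+=O(\|V^b\|_-)$. The solution is holomorphic in $k$ and invertible. With $A=\langle V^bP\rangle$ we have $P_t=V^bP-PA$, so $Pe^{At}$ is a fundamental solution. Since $\det P$ is periodic and close to one, $A$ is traceless.

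With $\tilde V=V^b-\langle V^b\rangle$, one iteration gives
\[
A=\langle V^b\rangle+\langle\tilde V\partial^{-1}\tilde V\rangle+O(\|V^b\|_-^3).
\]
The entries $ig_1^b$ and $i\bar g_1^b$ of $V^b$ contribute $\diag(-i,i)\sum_{n\neq0}|c_n|^2/n$ to the second term. The other entries contribute $O(\epsilon^2|k|+\epsilon^3)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{counterth}]
Let $\mu=\epsilon+|c_0|^{1/2}$, which tends to zero by lemma \ref{small}. Along a further subsequence, $\epsilon/\mu\to\vartheta$ and $c_0/\mu^2\to c$, where $\vartheta+|c|^{1/2}=1$. Put
\[
a=\vartheta h_0,\qquad B=\vartheta^2(|h_0|^2+2h_-^2)\geq|a|^2.
\]
By lemmas \ref{Blemma} and \ref{average}, $\mu^{-4}\det A(\mu\kappa)$ converges locally uniformly to
\begin{align*}
\Delta(\kappa)&=(2\kappa^2-B)^2+(2\kappa a+ic)(2\kappa\bar a-i\bar c)\\
&=4\kappa^4+4(|a|^2-B)\kappa^2-4\kappa\im(\bar ac)+B^2+|c|^2.
\end{align*}
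Since $h_0\neq0$, we have $\Delta(0)>0$.

The polynomial $\Delta$ is nonnegative on $\R$ and has no cubic term. Its zeros are therefore $\kappa_1,\bar\kappa_1,\kappa_2,\bar\kappa_2$, where $\im\kappa_j\geq0$ and $\re\kappa_1=-\re\kappa_2\geq0$. If $\re\kappa_1=0$, then $|\kappa_1|^2+|\kappa_2|^2=|a|^2-B\leq0$, which contradicts $\Delta(0)>0$. Since $\gamma>0$ in $D_1$, Hurwitz's theorem shows that $\Delta$ has no zeros in $D_1$. Hence $\kappa_1$ is real and positive.

It follows that $B=2\kappa_1^2$ and $ic=-2\kappa_1a$. Thus $\vartheta>0$ and $\Delta=\Omega^2$, where
\[
\Omega=2(\kappa-\kappa_1)\sqrt{(\kappa+\kappa_1)^2+|a|^2},\qquad\Omega'=\frac{2(2\kappa^2+2\kappa_1\kappa+|a|^2)}{\sqrt{(\kappa+\kappa_1)^2+|a|^2}}.
\]
We take the root positive on $\R$, with cuts along $-\kappa_1\pm i[|a|,\infty)$. The hypothesis $3|h_0|^2>2h_-^2$ says precisely that $\kappa_1^2<2|a|^2$. Hence $\Omega'>0$ on $\R$.

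Choose $\Lambda$ large. Then $\Omega'=-4\kappa+O(1)$ has positive real part on the segment from $-\Lambda$ to $-\Lambda+i\Lambda$. Since
\[
\im\Omega(x+iy)=\int_0^y\re\Omega'(x+iy')\,dy',
\]
there is $y_0>0$ such that $\im\Omega>0$ on the polygonal path
\[
-\Lambda+i\Lambda\ \longrightarrow\ -\Lambda+iy_0\ \longrightarrow\ 1+iy_0.
\]
On this compact path $\Delta\notin[0,\infty)$. For small $\epsilon$ we therefore have $\gamma(\mu\kappa)>0$ along it.

It remains to join the initial point of the path to infinity. Let $\arg k=3\pi/4$. For $\Lambda\mu\leq|k|\leq r_0$, lemma \ref{average} gives
\[
\det A=-4|k|^4\big(1+O(\Lambda^{-1}+r_0^4)\big).
\]
So $\gamma>0$ there, provided $r_0$ was chosen small and $\Lambda$ large. For $|k|\geq r_0$ and small $\epsilon$, we have $\gamma>0$ by lemmas \ref{pert} and \ref{small}. Consequently the point $\mu(1+iy_0)\in D_1$ belongs to $\mathcal D$. This contradicts lemma \ref{floquet}.
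\end{proof}

\appendix
\section{Proof of \eqref{product}}\label{app}

In this appendix $\|\cdot\|_{\ell^p}$ refers to sequences of Fourier coefficients, and $*$ is discrete convolution. Since $\sum\omega_n^{-4/3}\leq CR^2$, H\"older's inequality gives
\[
\|g\|_{\ell^1}\leq CR\|\omega^{2/3}g\|_{\ell^2},\qquad\|\psi\|_{\ell^{4/3}}\leq CR^{1/2}\|\omega^{1/3}\psi\|_{\ell^2}.
\]
The first inequality proves the first part of \eqref{product}. Since $\omega_{n+m}^{1/3}\leq\omega_n^{1/3}+\omega_m^{1/3}$, Young's inequality gives
\begin{align*}
\|\omega^{1/3}(g*\psi)\|_{\ell^2}&\leq\|g\|_{\ell^1}\|\omega^{1/3}\psi\|_{\ell^2}+\|\omega^{1/3}g\|_{\ell^{4/3}}\|\psi\|_{\ell^{4/3}}\\
&\leq CR\|\omega^{2/3}g\|_{\ell^2}\|\omega^{1/3}\psi\|_{\ell^2}.
\end{align*}
The second part of \eqref{product} follows by duality.

\end{document}
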